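\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\p}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Barriers for mixed problems]{A barrier proof of $W^{2,p}$ solvability for mixed problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Khandelwal and Li on the mixed Dirichlet--Neumann problem in $C^{1,\alpha}$ domains with a Reifenberg flat interface. It covers the whole range $1<p<4/3$, $\alpha>1-1/p$, the Hardy space endpoint, and uniqueness in $W^{2,1}$. The proof rests on a barrier and the Schur test, and uses no regularity theory for mixed problems. Their theorem for Lipschitz polyhedra is obtained in a similar way from the standard bounds for the Green function.
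\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a bounded connected Lipschitz domain in $\bR^n$, $n\geq2$. We fix disjoint, nonempty, relatively open sets $\cD,\cN\subset\p\Omega$ whose closures cover $\p\Omega$, and write $\Gamma=\overline\cD\cap\overline\cN$. With $\nu$ the outer unit normal, consider
\begin{equation}
 \left\{
 \begin{aligned}
  -\Delta u&=f &&\text{in }\Omega,\\
  u&=0 &&\text{on }\cD,\\
  \p_\nu u&=0 &&\text{on }\cN.
 \end{aligned}
 \right.
 \tag{P}\label{P}
\end{equation}
The purpose of this paper is to give a simpler proof of the following result of Khandelwal and Li \cite[Theorem~1.1]{KL}. We write $\delta_E=\dist(\cdot,E)$. The other definitions are recalled in Section~\ref{sec-prelim}.

\begin{theorem}\label{thm-main}
Let $1\leq p<4/3$, and let $\Omega$ be of class $C^{1,\alpha}$ with $\alpha>1-1/p$. There is $\theta_0>0$ such that the following holds whenever $\Gamma$ is $\theta_0$-Reifenberg flat.
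\begin{enumerate}
\item[(a)] Let $p=1$. For each $f\in H^1_\cD(\Omega)$, problem \eqref{P} has exactly one solution in $W^{2,1}(\Omega)\cap W^{1,1}_\cD(\Omega)$. It satisfies
\[
 \|D^2u\|_{L^1(\Omega)}+\|\delta_\Gamma^{-1}\nabla u\|_{L^1(\Omega)}\leq C\|f\|_{H^1_\cD(\Omega)}.
\]
\item[(b)] Let $p>1$. For each $f\in L^p(\Omega)$, problem \eqref{P} has exactly one solution in $W^{2,p}(\Omega)\cap W^{1,p}_\cD(\Omega)$. It satisfies
\[
 \|D^2u\|_{L^p(\Omega)}+\|\delta_\Gamma^{-1}\nabla u\|_{L^p(\Omega)}\leq C\|f\|_{L^p(\Omega)}.
\]
\end{enumerate}
The constant $C$ depends only on $p$ and on $\Omega$ with its boundary decomposition.
\end{theorem}

\begin{remark}
Our proof also bounds $\|\delta_\Gamma^{-2}u\|_{L^p(\Omega)}$. The classical example $\operatorname{Im}\sqrt z$ in the upper half-plane shows that $p=4/3$ cannot be reached.
\end{remark}

In the last section, which is not needed for Theorem~\ref{thm-main}, we also prove the companion result \cite[Theorem~1.2]{KL}. Call $\Omega$ a \emph{Lipschitz polyhedron} if $\p\Omega$ is the union of the closures of finitely many disjoint, relatively open, flat $(n-1)$-dimensional polytopes $F_j$. Its skeleton is $\Sigma=\bigcup_j\p F_j$.

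\begin{theorem}\label{thm-poly}
Let $\Omega$ be a Lipschitz polyhedron each of whose faces lies in $\cD$ or in $\cN$. There is $p_0>1$ such that assertion {\rm(a)}, and assertion {\rm(b)} for $1<p<p_0$, hold with $\delta_\Sigma$ in place of $\delta_\Gamma$.
\end{theorem}

For smooth configurations, the exponents $1/2$ and $4/3$ appear in the regularity theorems of Shamir \cite{Sh} and Beir\~ao da Veiga \cite{BdV}. Flat interfaces were treated in \cite{CDL,DL1}, where $W^{1,s}$ estimates are proved for $s<4$.

The proof of Theorem~\ref{thm-main} in \cite{KL} first obtains (a) from Meyers and De Giorgi estimates for the mixed problem, together with a bound for the volume of neighborhoods of $\Gamma$. It then reaches (b) through the $W^{1,s}$ theorem of \cite{DL1}, the Coifman--Weiss decomposition, and Shen's real-variable lemma. Uniqueness is deduced from Dahlberg's area integral theorem and the uniqueness theorem of Taylor, Ott, and Brown \cite{TOB}. None of these results enters our proof of Theorem~\ref{thm-main}. The only elliptic estimates that we quote for it concern a pure Dirichlet or a pure Neumann condition, and estimates of this kind are needed in \cite{KL} as well.

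\medskip

We estimate $u$ rather than $\nabla u$, because the solution operator $S:f\mapsto u$ is positive and symmetric. Let $\delta=\min\{1,\delta_\Gamma\}$. A barrier gives
\begin{equation}\label{eq-key}
 S(\delta^{\lambda-2})\leq C\delta^\lambda,\qquad |\lambda|<1/2,
\end{equation}
if $\Gamma$ is flat enough in terms of $\lambda$. Each part of the theorem corresponds to a choice of $\lambda$. The value $\lambda=0$ leads to the endpoint estimate, and any $\lambda>0$ gives uniqueness. The pair $\lambda=\pm(2-2/p)$ gives the $L^p$ estimate by the Schur test, and $2-2/p<1/2$ is precisely the condition $p<4/3$.

These tools have a long history. Barriers of the form $r^\lambda h(\phi)$ are classical for mixed problems; see Lieberman \cite{Lie}. Strict supersolutions were linked to Hardy inequalities by Ancona \cite{An}, and Seo \cite{Seo} derived weighted $L^p$ estimates for the Dirichlet problem in rough domains from superharmonic functions. Seo's work is the closest in method to ours. Patching affine approximations goes back to Reifenberg \cite{Re}, and a planar profile is composed with regularized coordinates to produce barriers in Lipschitz slit domains in \cite{DHMT}. We share with \cite{KL} the localization at the scale $\delta$, which is familiar from Kondrat'ev's theory, and the use of duality to exploit the cancellation of an atom.

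Section~\ref{sec-prelim} collects the definitions and the local estimates. We prove \eqref{eq-key} in Section~\ref{sec-barrier}, and apply it to atoms in Section~\ref{sec-hardy}, to uniqueness in Section~\ref{sec-unique}, and to $L^p$ data in Section~\ref{sec-Lp}. Polyhedra are the subject of Section~\ref{sec-poly}.

\section{Definitions and local estimates}\label{sec-prelim}

We write $\Omega_r(x)=\Omega\cap B_r(x)$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$. Until Section~\ref{sec-poly}, $\Omega$ is of class $C^{1,\alpha}$, where we may assume $0<\alpha<1$, and $\delta=\min\{1,\delta_\Gamma\}$. In particular, $\delta\equiv1$ if $\Gamma$ is empty.

\subsection{Flat interfaces}
Near each boundary point, $\Omega$ has the form $\{x_1>\psi(x')\}$ in orthonormal coordinates centered at that point, with $|\nabla\psi|\leq M$ and a uniform $C^{1,\alpha}$ bound. The interface is \emph{$\theta$-Reifenberg flat} if there is $R_0>0$ such that, for each $\xi\in\Gamma$ and $r<R_0$, some coordinates of this kind centered at $\xi$ satisfy
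\begin{equation}\label{eq-flat}
 \p\Omega\cap B_r\cap\{x_2>\theta r\}\subset\cD,\qquad
 \p\Omega\cap B_r\cap\{x_2<-\theta r\}\subset\cN.
\end{equation}

We prefer the $x_1$-axis to be the inner normal at $\xi$. The projection of $e_2$ to the tangent plane at $\xi$ has length at least $(1+M^2)^{-1/2}$, and $\p\Omega\cap B_r$ lies within $Cr^{1+\alpha}$ of that plane. Take the direction of this projection as the new $x_2$-axis, and put $\tau=2\theta\sqrt{1+M^2}$. For $r$ below some $r_0\leq1$, the new coordinates satisfy \eqref{eq-flat} with $\tau$ in place of $\theta$, and $|\nabla\psi|\leq\tau$ for $|x'|<r$. We call the affine function
\[
 z=x_1+ix_2:\bR^n\to\bC
\]
a \emph{chart at $(\xi,r)$}.

\subsection{Spaces and the solution operator}\label{sec-spaces}
Let $C^\infty_\cD$ consist of the functions in $C_c^\infty(\bR^n)$ that vanish near $\cD$, and let $W^{1,p}_\cD(\Omega)$ be its closure in $W^{1,p}(\Omega)$. A solution of \eqref{P} is a function $u\in W^{1,1}_\cD(\Omega)$ with
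\begin{equation}\label{eq-weak}
 \int_\Omega\nabla u\cdot\nabla\varphi=\int_\Omega f\varphi\qquad\text{for all }\varphi\in C^\infty_\cD.
\end{equation}
A Lipschitz function $\varphi$ that vanishes on $\cD$ belongs to $W^{1,p}_\cD$ and is admissible in \eqref{eq-weak}, as one sees by mollifying $(|\varphi|-t)^+\sgn\varphi$ and letting $t\to0$. Thus only the closures of $\cD$ and $\cN$ matter, and we may assume $\p\Omega\setminus\Gamma=\cD\cup\cN$.

An \emph{atom} on a ball $B=B_R(x_0)$, $x_0\in\overline\Omega$, is a function $a$ with $|a|\leq|B\cap\Omega|^{-1}\chi_{B\cap\Omega}$ such that $\int a=0$ unless $2B$ meets $\cD$. The space $H^1_\cD(\Omega)$ consists of the sums $\sum c_ja_j$ of atoms with $\sum|c_j|<\infty$. It is normed by the infimum of $\sum|c_j|$.

Let $\ell$ be a linear functional with $|\ell(\varphi)|\leq C\|\varphi\|_{W^{1,1}(\Omega)}$. The Lax--Milgram lemma gives a unique $u\in W^{1,2}_\cD$ with $\int\nabla u\cdot\nabla\varphi=\ell(\varphi)$ for all $\varphi\in W^{1,2}_\cD$. Testing with $u^-$ shows that $u\geq0$ if $\ell\geq0$. Moreover, $u$ is bounded, by Stampacchia's truncation argument. Indeed, testing with $\varphi=(u-k)^+$, $k\geq0$, gives $\|\nabla\varphi\|_1\leq C|\{u>k\}|$. By the Sobolev inequality, $m(k)=\|\varphi\|_1$ then satisfies $m\leq C(-m')^{1+1/n}$, so it vanishes for large $k$. The same applies to $-u$.

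For $f\in L^\infty(\Omega)$, let $Sf$ be the solution with $\ell(\varphi)=\int f\varphi$. Then $S$ preserves order, and $\int gSf=\int fSg$. For measurable $f\geq0$ we set $Sf=\sup_kS(\min\{f,k\})$. Both properties persist, by monotone convergence.

\subsection{Estimates away from the interface}
Nearby boundary points are joined in $\p\Omega$ by a curve of length comparable to their distance, and a curve from $\cD$ to $\cN$ meets $\Gamma$. Hence there is $c_0\in(0,1/4)$ such that $B_{2r}(x)\cap\p\Omega$ lies in $\cD$ or in $\cN$ whenever $x\in\overline\Omega$ and $r\leq c_0\delta(x)$. On such balls we have the known estimates for a single boundary condition. For fixed $x$, write $\av{h}_{q,r}=(\fint_{\Omega_r(x)}|h|^q)^{1/q}$, with the usual meaning if $q=\infty$.

\begin{lemma}\label{lem-local}
Let $f\in L^\infty(\Omega)$, $u=Sf$, $x\in\overline\Omega$, and $0<r\leq c_0\delta(x)$. Let $q>1$ satisfy $1-1/q<\alpha$. Then
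\begin{align}
 r\av{\nabla u}_{\infty,r}&\leq C\bigl(r^2\av{f}_{\infty,2r}+\av{u}_{1,2r}\bigr),\label{eq-lip}\\
 r^{1/2}[u]_{C^{1/2}(\Omega_r(x))}&\leq C\bigl(r^2\av{f}_{2n/3,2r}+\av{u}_{1,2r}\bigr),\label{eq-holder}\\
 r^2\av{D^2u}_{q,r}+r\av{\nabla u}_{q,r}&\leq C\bigl(r^2\av{f}_{q,2r}+\av{u}_{1,2r}\bigr).\label{eq-cz}
\end{align}
\end{lemma}

The first two bounds come from the classical local $C^{1,\alpha}$ and $W^{1,2n}$ estimates for weak solutions of the Dirichlet and Neumann problems; see \cite[Chapter~3]{Tr}. The third is the local form of the a priori estimate
\[
 \|h\|_{W^{2,q}(\Omega)}\leq C\bigl(\|\Delta h\|_q+\|h\|_q+\|\p_\nu h\|_{W^{1-1/q,q}(\p\Omega)}\bigr),\qquad h\in W^{2,q}(\Omega),
\]
of \cite[Theorem~2.3]{DL2}, and of its Dirichlet counterpart \cite[Chapter~14]{MS}, \cite{LLZ}, in which $h=0$ on $\p\Omega$ and the last term is absent. One applies these to $h=\eta u$ with a cutoff $\eta$. In the Neumann case the last term is at most $C\|u\nabla\eta\|_{W^{1,q}(\Omega)}$, since $\nu\in C^\alpha$. The usual interpolation and absorption over nested balls reduce the lower order terms to $\av{u}_{1,2r}$.

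To see that $\eta u\in W^{2,q}$ in the first place, recall that $u\in C^{1,\alpha}$ away from $\Gamma$. On a Whitney cube of $\Omega$ of side $l$, subtract an affine function from $u$ and use the interior estimate. It bounds the $L^q$ mean of $D^2u$ by $Cl^{\alpha-1}$, and $\delta_{\p\Omega}^{\alpha-1}\in L^q(\Omega)$.

\medskip

We shall add up local estimates by integrating over the center. If $\rho:\Omega\to(0,1]$ is $1$-Lipschitz and $t\in(0,1/2]$ is fixed, then
\begin{equation}\label{eq-sum}
 \int_\Omega\Bigl(\fint_{\Omega_{t\rho(x)}(x)}h\Bigr)dx\simeq\int_\Omega h\qquad\text{for all }h\geq0.
\end{equation}
This follows from Fubini's theorem. Indeed, $\rho\simeq\rho(x)$ on $\Omega_{t\rho(x)}(x)$, and the set of $x\in\Omega$ with $|x-y|<t\rho(x)$ lies between $\Omega_{t\rho(y)/2}(y)$ and $\Omega_{2t\rho(y)}(y)$.

\section{A barrier construction}\label{sec-barrier}

\begin{lemma}\label{lem-barrier}
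Let $0<\mu<1/2$. There is $\theta_0=\theta_0(n,M,\mu)>0$ with the following property. If $\Gamma$ is $\theta_0$-flat, there are $r_1>0$ and functions $w_\lambda\in C^2(\overline\Omega\setminus\Gamma)$, $|\lambda|\leq\mu$, such that $w_\lambda\simeq\delta^\lambda$ and
\begin{equation}\label{eq-barrier}
 -\Delta w_\lambda\geq\delta^{\lambda-2}\quad\text{in }\Omega\cap\{\delta\leq r_1\},\qquad
 \p_\nu w_\lambda\geq0\quad\text{on }\cN\cap\{\delta\leq r_1\}.
\end{equation}
\end{lemma}

We glue the charts into one complex-valued function $Z$ and compose it with a planar barrier.

\begin{proof}
The constants in $O(\cdot)$ depend only on $n$ and $\mu$, and $\tau$ is small.

\medskip\noindent\textbf{Step 1: The geometry determines the charts.}
Let $z=x_1+ix_2$ be a chart at $(\xi,r)$. Compare the sets $\p\Omega$, $\overline\cD$, $\overline\cN$, $\Gamma$ with their respective models
\[
 \{x_1=0\},\qquad\{x_1=0,\ x_2\geq0\},\qquad\{x_1=0,\ x_2\leq0\},\qquad\{z=0\}.
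\]
A point of $B_{r/2}(\xi)$ in either member of a pair is within $O(\tau r)$ of the other member. This is clear from \eqref{eq-flat}, once we note that the boundary curve obtained by varying $x_2$ over $[-2\tau r,2\tau r]$, with $x_3,\dots,x_n$ fixed, runs from $\cN$ to $\cD$ and so meets $\Gamma$. All eight sets contain $\xi$. Therefore, on $\overline\Omega\cap B_{r/4}(\xi)$,
\begin{equation}\label{eq-intrinsic}
 x_1=\delta_{\p\Omega}+O(\tau r),\qquad
 x_2|x_2|=\delta_\cN^2-\delta_\cD^2+O(\tau r^2),\qquad
 |z|=\delta+O(\tau r).
\end{equation}

\medskip\noindent\textbf{Step 2: Gluing.}
Take a Whitney partition of unity $\{\eta_j\}$ for $\bR^n\setminus\Gamma$. Thus $\eta_j\in C_c^\infty(B^j)$, where the balls $B^j=B_{d_j/8}(y_j)$, $d_j=\delta_\Gamma(y_j)$, have bounded overlap, and $|D^m\eta_j|\leq Cd_j^{-m}$ for $m\leq2$. If $8d_j<r_0$, let $\xi_j\in\Gamma$ be nearest to $y_j$, and let $z_j$ be a chart at $(\xi_j,8d_j)$. Put $r_1=r_0/20$ and
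\[
 Z=\sum_k\eta_kz_k\qquad\text{on }\{0<\delta<2r_1\}.
\]

Let $x\in\overline\Omega\cap B^j\cap B^k$ with $\delta(x)<2r_1$. Then \eqref{eq-intrinsic} holds for both $z_j$ and $z_k$ on $\Omega_{\delta(x)/2}(x)$. Since $|s-t|^2\leq2\bigl|s|s|-t|t|\bigr|$ for real $s$ and $t$, we get $z_k-z_j=O(\sqrt\tau\,\delta(x))$ on this set. The set contains a ball of radius $\delta(x)/8$ and $z_k-z_j$ is affine, so $\nabla(z_k-z_j)=O(\sqrt\tau)$. Differentiating $Z-z_j=\sum_k\eta_k(z_k-z_j)$ gives, at $x$,
\begin{equation}\label{eq-Z}
 \delta^{-1}|Z-z_j|+|\nabla Z-\nabla z_j|+\delta|D^2Z|=O(\sqrt\tau).
\end{equation}
Together with \eqref{eq-intrinsic}, this shows that $|Z|\simeq\delta$ and $|\arg Z|\leq\pi/2+O(\sqrt\tau)$. On $\cN$, in the coordinates of $z_j$, we have $x_1=O(\tau\delta)$, $x_2\leq C\tau\delta$, and $\nu=-e_1+O(\tau)$. Hence
\begin{equation}\label{eq-ZN}
 Z=-i\delta+O(\sqrt\tau\,\delta),\qquad\p_\nu Z=-1+O(\sqrt\tau)\qquad\text{on }\cN.
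\end{equation}

\medskip\noindent\textbf{Step 3: The planar barrier.}
Let $\kappa$ be the midpoint of $(\mu,1/2)$, and set
\[
 W(z)=|z|^\lambda\cos(\kappa\arg z+\pi/4),\qquad z\in\bC\setminus(-\infty,0].
\]
For $|\arg z|\leq\pi/2$, the argument of the cosine stays in a compact subset of $(0,\pi/2)$. Thus $W(Z)\simeq\delta^\lambda$ for small $\tau$. The function $W$ is homogeneous of degree $\lambda$ and satisfies
\[
 -\Delta W=(\kappa^2-\lambda^2)|z|^{-2}W,\qquad -\p_1W(-i)=\kappa\sin(\pi/4-\kappa\pi/2)=:b>0.
\]
The real and imaginary parts of $z_j$ have orthonormal gradients. So the chain rule, \eqref{eq-Z}, and \eqref{eq-ZN} yield
\begin{align*}
 -\Delta(W\circ Z)&=(\kappa^2-\lambda^2)|Z|^{-2}W(Z)+O(\sqrt\tau\,\delta^{\lambda-2})\geq c\,\delta^{\lambda-2}&&\text{in }\Omega,\\
 \p_\nu(W\circ Z)&=\bigl(b+O(\sqrt\tau)\bigr)\delta^{\lambda-1}\geq0&&\text{on }\cN,
\end{align*}
wherever $\delta<2r_1$, provided $\tau$ is small in terms of $n$ and $\mu$. This fixes $\theta_0$. Finally, put $w_\lambda=c^{-1}\chi W(Z)+1-\chi$, where $\chi\in C_c^\infty(\{\delta<2r_1\})$ takes values in $[0,1]$ and equals $1$ near $\{\delta\leq r_1\}$.
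\end{proof}

From here through Section~\ref{sec-Lp}, we fix $\mu\in(0,1/2)$ and assume that $\Gamma$ is $\theta_0(n,M,\mu)$-flat.

\begin{proposition}\label{prop-key}
If $|\lambda|\leq\mu$, then $S(\delta^{\lambda-2})\leq C\delta^\lambda$ in $\Omega$.
\end{proposition}

\begin{proof}
Let $g$ be bounded with $0\leq g\leq\delta^{\lambda-2}$, and let $u=Sg$. For $0<\epsi<1$ put $w=w_\lambda+\epsi w_{-\mu}$, which tends to $+\infty$ at $\Gamma$. By \eqref{eq-barrier} and the compactness of $\overline\Omega\cap\{\delta\geq r_1\}$, there is $K\geq0$, independent of $g$ and $\epsi$, such that
\[
 -\Delta w\geq g-K\quad\text{in }\Omega,\qquad\p_\nu w\geq-K\quad\text{on }\cN.
\]
Let $\zeta\geq0$ be the bounded solution from Section~\ref{sec-spaces} with $\ell(\varphi)=\int_\Omega\varphi+\int_{\p\Omega}\varphi$. The function $\varphi=(u-K\zeta-w)^+$ vanishes near $\Gamma$, because $u$ is bounded, and it belongs to $W^{1,2}_\cD$. Green's formula for $w$ gives
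\[
 \int_\Omega|\nabla\varphi|^2=\int_\Omega(g-K+\Delta w)\varphi-\int_\cN(K+\p_\nu w)\varphi\leq0.
\]
Thus $\varphi=0$, and letting $\epsi\to0$ gives $u\leq w_\lambda+K\zeta$. In particular, $u\leq Aw_\lambda$ on $\{\delta\geq r_1\}$, with $A\geq1$ independent of $g$.

Now repeat the computation with $w=Aw_\lambda+\epsi w_{-\mu}$ and $K=0$. This time $\varphi$ vanishes on $\{\delta\geq r_1\}$, so \eqref{eq-barrier} suffices. We obtain $u\leq Aw_\lambda\leq C\delta^\lambda$ in all of $\Omega$.
\end{proof}

By the symmetry of $S$, the case $\lambda=0$ gives
\begin{equation}\label{eq-L1}
 \|\delta^{-2}Sf\|_1\leq\int_\Omega|f|\,S(\delta^{-2})\leq C\|f\|_1,\qquad f\in L^\infty(\Omega).
\end{equation}

\section{Estimate at the Hardy endpoint}\label{sec-hardy}

Estimate \eqref{eq-L1} requires no cancellation. As a result, the cancellation of an atom will be used only in a ball that stays away from $\Gamma$.

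\begin{proposition}\label{prop-atom}
If $a$ is an atom and $u=Sa$, then
\[
 \|D^2u\|_1+\|\delta^{-1}\nabla u\|_1+\|\delta^{-2}u\|_1\leq C.
\]
\end{proposition}

\begin{proof}
The last term is bounded by \eqref{eq-L1}. Let $B=B_R(x_0)$ be the ball of $a$, and put
\begin{equation}\label{eq-rho}
 \sigma(x)=R+|x-x_0|,\qquad\rho=\min\{\delta,\sigma\}.
\end{equation}

\noindent\textbf{Step 1: Reduction to an estimate for $u$.}
Fix $q>1$ with $1-1/q<\alpha$, and apply \eqref{eq-cz} with $r=c_0\rho(x)$. The ball $B_{2r}(x)$ misses $B$ unless $x\in3B$. Hence
\[
 \av{D^2u}_{1,r}+r^{-1}\av{\nabla u}_{1,r}\leq C|B\cap\Omega|^{-1}\chi_{3B}(x)+Cr^{-2}\av{u}_{1,2r}.
\]
Integrating in $x$ and using \eqref{eq-sum}, we find
\[
 \|D^2u\|_1+\|\delta^{-1}\nabla u\|_1\leq C+C\|\rho^{-2}u\|_1\leq C+C\|\sigma^{-2}u\|_1.
\]
Let $d=c_0\delta(x_0)$ and $E=\{x\in\Omega:\sigma(x)<d/2\}$. Outside $E$ we have $\delta\leq\delta(x_0)+\sigma\leq C\sigma$, so \eqref{eq-L1} applies again. It remains to bound $\int_E\sigma^{-2}|u|$. We may assume that $E$ is nonempty, and then $2B\subset B_d(x_0)$.

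\medskip\noindent\textbf{Step 2: Duality.}
Let $g=\chi_E\,\sigma^{-2}\sgn u$ and $v=Sg$. Direct integration and H\"older's inequality give
\[
 \|g\|_{2n/3}\leq CR^{-1/2},\qquad\|g\|_1\leq Cd^{n-3/2}R^{-1/2}.
\]
Since $\delta\leq Cd$ on $B_{2d}(x_0)$, it follows from \eqref{eq-holder} and \eqref{eq-L1} that
\[
 [v]_{C^{1/2}(\Omega_d(x_0))}\leq C\|g\|_{2n/3}+Cd^{3/2-n}\|\delta^{-2}v\|_1\leq CR^{-1/2}.
\]
So the oscillation of $v$ on $2B\cap\overline\Omega$ is at most $C$. Either $\int a=0$, or $2B$ meets $\cD$ and $v$ vanishes somewhere in this set. In both cases
\[
 \int_E\sigma^{-2}|u|=\int_\Omega g\,Sa=\int_\Omega av\leq C.\qedhere
\]
\end{proof}

\section{Uniqueness}\label{sec-unique}

\begin{proposition}\label{prop-unique}
The only solution of \eqref{P} in $W^{2,1}(\Omega)\cap W^{1,1}_\cD(\Omega)$ with $f=0$ is $u=0$.
\end{proposition}

\begin{proof}
Let $g\in C_c^\infty(\Omega)$ and $v=Sg$. By Proposition~\ref{prop-key} and \eqref{eq-lip},
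\[
 |v|\leq C\delta^\mu,\qquad|\nabla v|\leq C\delta^{\mu-1}.
\]
For small $\epsi>0$, let $\eta=\min\{1,(\delta/\epsi-1)^+\}$. The function $\eta v$ is Lipschitz and vanishes on $\cD$, so $\int\nabla u\cdot\nabla(\eta v)=0$. Since $\nabla v$ is bounded on the support of $\eta$, approximating $u$ in $W^{1,1}$ by functions in $C^\infty_\cD$ gives $\int\nabla v\cdot\nabla(\eta u)=\int g\eta u$. Subtracting,
\begin{equation}\label{eq-green}
 \int_\Omega g\eta u=\int_{\Omega\cap\{\epsi<\delta<2\epsi\}}(u\nabla v-v\nabla u)\cdot\nabla\eta.
\end{equation}

In any bounded Lipschitz domain, integration along segments transversal to the boundary gives
\begin{equation}\label{eq-layer}
 \int_{\Omega\cap\{\delta_{\p\Omega}<t\}}|h|\leq Ct\|h\|_{W^{1,1}(\Omega)}.
\end{equation}
Next, cover $\{\delta<2\epsi\}$ by the balls of radius $3\epsi$ centered at a maximal $\epsi$-separated subset of $\Gamma$. By \eqref{eq-flat}, each ball contains a part of $\cD$ of surface measure at least $c\epsi^{n-1}$, on which $u$ has zero trace. The Poincar\'e inequality in these balls, followed by \eqref{eq-layer} for $h=\nabla u$, yields
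\[
 \epsi^{-1}\int_{\Omega\cap\{\delta<2\epsi\}}|u|\leq C\int_{\Omega\cap\{\delta<C\epsi\}}|\nabla u|\leq C\epsi.
\]
The right side of \eqref{eq-green} is therefore $O(\epsi^\mu)$. Hence $\int gu=0$ for every $g$.
\end{proof}

\section{A Schur test and solvability with $L^p$ data}\label{sec-Lp}

\subsection{The weighted estimate}

\begin{lemma}\label{lem-schur}
Let $p>1$, and suppose that $\lambda:=2-2/p\leq\mu$. Then $\|\delta^{-2}Sf\|_p\leq C\|f\|_p$ for all $f\in L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Put $h=|f|^p\delta^\lambda$ and $p'=p/(p-1)$. For every $t>0$,
\[
 |f|=h^{1/p}(\delta^{\lambda-2})^{1/p'}\leq\frac{t^{1-p}}{p}\,h+\frac{t}{p'}\,\delta^{\lambda-2}.
\]
Apply $S$, and minimize over rational $t$ at each point. By Proposition~\ref{prop-key},
\[
 |Sf|^p\leq\bigl(S(\delta^{\lambda-2})\bigr)^{p-1}Sh\leq C\delta^{\lambda(p-1)}Sh.
\]
Now $\lambda(p-1)-2p=-\lambda-2$. The symmetry of $S$ and Proposition~\ref{prop-key} for $-\lambda$ give
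\[
 \int_\Omega\delta^{-2p}|Sf|^p\leq C\int_\Omega\delta^{-\lambda-2}Sh=C\int_\Omega h\,S(\delta^{-\lambda-2})\leq C\int_\Omega h\,\delta^{-\lambda}=C\int_\Omega|f|^p.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-proof}
Since $p<4/3$, the number $\mu=\max\{1/4,\,2-2/p\}$ is less than $1/2$. Take $\theta_0$ from Lemma~\ref{lem-barrier}. Proposition~\ref{prop-unique} gives uniqueness in both (a) and (b).

For (a), write $f=\sum c_ja_j$ with $\sum|c_j|\leq2\|f\|_{H^1_\cD}$. By Proposition~\ref{prop-atom}, the series $\sum c_jSa_j$ converges in $W^{2,1}\cap W^{1,1}_\cD$. Its sum satisfies \eqref{eq-weak} and the required bound.

For (b), first let $f$ be bounded and $u=Sf$. Take $q=p$ and $r=c_0\delta(x)$ in \eqref{eq-cz}, divide by $r^2$, and integrate the $p$-th power in $x$. By \eqref{eq-sum} and Lemma~\ref{lem-schur},
\[
 \|D^2u\|_p+\|\delta^{-1}\nabla u\|_p+\|\delta^{-2}u\|_p\leq C\bigl(\|f\|_p+\|\delta^{-2}u\|_p\bigr)\leq C\|f\|_p.
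\]
The left side controls the $W^{2,p}$ norm, so general $f\in L^p(\Omega)$ follow by density. Since $\delta\leq\delta_\Gamma$, the theorem is proved.\qed

\section{Lipschitz polyhedra}\label{sec-poly}

Let $\Omega$ be as in Theorem~\ref{thm-poly}, and now put $\delta=\min\{1,\delta_\Sigma\}$. For a small $c_0$ and $r\leq c_0\delta(x)$, the ball $B_{2r}(x)$ meets at most one face. By reflection and interior estimates, \eqref{eq-lip} and \eqref{eq-cz} hold for every $1<q<\infty$. If $B_{2r}(x)$ misses $\cD$, we may replace $u$ by $u-k$ in these estimates, for any constant $k$.

\subsection{An oscillation estimate}
Solutions need not vanish on an edge between two Neumann faces, so we estimate their oscillation instead of their size. We use the Green function of Taylor, Ott, and Brown \cite[Section~3]{TOB}. It is available in every bounded Lipschitz domain in which $\cD\cap B_r(x)$ has surface measure at least $cr^{n-1}$ for $x\in\cD$ and small $r$, and a union of faces has this property. For $n\geq3$, the operator $S$ has a symmetric kernel $G$, and for some $\gamma\in(0,1)$,
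\begin{equation}\label{eq-G}
 |G(x,y)|\leq\frac{C}{|x-y|^{n-2}},\qquad
 |G(x,y)-G(\tilde x,y)|\leq\frac{C|x-\tilde x|^\gamma}{|x-y|^{n-2+\gamma}}\quad\text{if }|x-y|>2|x-\tilde x|.
\end{equation}
Put
\[
 If(x)=\int_\Omega|x-y|^{2-n-\gamma}|f(y)|\,dy.
\]

\begin{lemma}\label{lem-osc}
Let $n\geq2$, $f\in L^\infty(\Omega)$, and $B=B_r(x_0)$, where $x_0\in\overline\Omega$ and $r\leq1+\operatorname{diam}\Omega$. There is a constant $k$, equal to $0$ if $2B$ meets $\cD$, such that $|Sf-k|\leq Cr^\gamma If$ on $B\cap\Omega$.
\end{lemma}

\begin{proof}
Let $u=Sf$. We claim that
\begin{equation}\label{eq-two}
 |u(x)-u(\tilde x)|\leq C|x-\tilde x|^\gamma\bigl(If(x)+If(\tilde x)\bigr),\qquad x,\tilde x\in\overline\Omega.
\end{equation}
For $n\geq3$, use the first bound in \eqref{eq-G} when $y$ is within $2|x-\tilde x|$ of both points, and the second otherwise. For $n=2$, regard $u$ as a solution in $\Omega\times(0,1)$ with Dirichlet part $\cD\times(0,1)$, and integrate out the third variable in $If$.

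Choose a flat $(n-1)$-dimensional disk $P\subset\overline\Omega\cap3B$ of radius $cr$, lying in $\cD$ if $2B$ meets $\cD$. Let $k=\fint_Pu$. Since $n-2+\gamma<n-1$,
\begin{equation}\label{eq-avg}
 \fint_P|\tilde x-y|^{2-n-\gamma}\,d\tilde x\leq C(r+|x_0-y|)^{2-n-\gamma}.
\end{equation}
Hence $\fint_PIf\leq CIf(x)$ for $x\in B$. It remains to average \eqref{eq-two} over $\tilde x\in P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-poly}}
Let $p_0=2/(2-\gamma)$. As in Section~\ref{sec-proof}, it suffices to prove uniqueness and the estimates for bounded data and for atoms; the Poincar\'e inequality controls $u$ itself. The skeleton lies in finitely many affine subspaces $L$ of codimension two. For each of them we use coordinates $x=(\hat x,x'')\in\bR^2\times\bR^{n-2}$ with $L=\{\hat x=0\}$.

\medskip\noindent\textbf{Step 1: Bounded data.}
Let $1<p<p_0$ and $u=Sf$. By \eqref{eq-cz}, Lemma~\ref{lem-osc}, and \eqref{eq-sum},
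\[
 \|D^2u\|_p+\|\delta^{-1}\nabla u\|_p\leq C\|f\|_p+C\sum_L\|\delta_L^{\gamma-2}If\|_p.
\]
Extend $f$ by zero. Young's convolution inequality in $x''$ gives
\[
 \|If(\hat x,\cdot)\|_{L^p(\bR^{n-2})}\leq C\int_{\bR^2}|\hat x-\hat y|^{-\gamma}\|f(\hat y,\cdot)\|_{L^p(\bR^{n-2})}\,d\hat y.
\]
By the Stein--Weiss inequality \cite{SW}, the kernel $|\hat x|^{\gamma-2}|\hat x-\hat y|^{-\gamma}$ defines a bounded operator on $L^p(\bR^2)$ for $1<p<2/(2-\gamma)$. Thus $\|\delta_L^{\gamma-2}If\|_p\leq C\|f\|_p$.

\medskip\noindent\textbf{Step 2: Atoms.}
Let $a$ be an atom on $B=B_R(x_0)$, where we may assume $R\leq\operatorname{diam}\Omega$. Let $u=Sa$, and define $\sigma$ and $\rho$ by \eqref{eq-rho}. Estimate \eqref{eq-avg} also holds for averages over $B\cap\Omega$, so $Ia\leq C\sigma^{2-n-\gamma}$. For bounded $g$, Lemma~\ref{lem-osc} on $B$ gives
\[
 \Bigl|\int_\Omega gu\Bigr|=\Bigl|\int_\Omega a(Sg-k)\Bigr|\leq CR^\gamma\int_\Omega|a|\,Ig=CR^\gamma\int_\Omega|g|\,Ia.
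\]
Hence $|u|\leq CR^\gamma Ia$. On $\Omega_{2r}(x)$ with $r=c_0\rho(x)$, the lemma also gives $|u-k|\leq Cr^\gamma Ia$ for a constant $k$ that is allowed in \eqref{eq-cz}. Use the better of these two bounds, and note that $\min\{r,R\}\leq(rR)^{1/2}$. Integrating \eqref{eq-cz} as in Step~1 of Proposition~\ref{prop-atom}, we obtain
\[
 \|D^2u\|_1+\|\delta^{-1}\nabla u\|_1\leq C+CR^{\gamma/2}\int_\Omega\rho^{\gamma/2-2}\sigma^{2-n-\gamma}.
\]
Each $L$ has codimension two, so $\int_{\Omega\cap\{\sigma<2t\}}\rho^{\gamma/2-2}\leq Ct^{n-2+\gamma/2}$. The region $\{2^jR\leq\sigma<2^{j+1}R\}$ therefore contributes at most $C2^{-j\gamma/2}$ to the last term, and we sum over $j\geq0$.

\medskip\noindent\textbf{Step 3: Uniqueness.}
Let $u$, $g$, and $v$ be as in Section~\ref{sec-unique}. The functions $v$ and $Ig$ are bounded, so Lemma~\ref{lem-osc} and \eqref{eq-lip} give $|\nabla v|\leq C\delta^{\gamma-1}$. Identity \eqref{eq-green} holds as before. Its right side tends to zero provided that
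\[
 \int_{\Omega\cap\{\delta<2\epsi\}}|u|=O(\epsi^2),\qquad\int_{\Omega\cap\{\delta<2\epsi\}}|\nabla u|=o(\epsi).
\]
For the first bound, extend $u$ to a function in $W^{2,1}(\bR^n)$ and use, for each $L$, the inequality $|u(\hat x,x'')|\leq\int_{\bR^2}|\p_1\p_2u(\hat y,x'')|\,d\hat y$. The second bound holds for smooth functions, because $\{\delta<2\epsi\}$ has volume $O(\epsi^2)$. It extends to $W^{2,1}(\Omega)$ by density and \eqref{eq-layer}. Thus $u=0$.\qed

\end{document}
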